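\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eee}{\mathcal{E}}

\title[Upper escape rate via quadratic variation]{Upper escape rate on weighted graphs via quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Shiozawa showed that the volume growth of a weighted graph in an adapted path metric bounds the escape rate of its Markov chain, by the same formula as on a Riemannian manifold. We give a short elementary proof, which needs no subdivision of edges, no time change and no heat equation. It also replaces their lower bound on the measure by the weaker assumption that balls are finite.
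\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brownian motion case}
For each $\varepsilon>0$, the modulus of a one-dimensional Brownian path eventually stays below $\sqrt{(2+\varepsilon)t\log\log t}$. This is one half of Khintchine's law of the iterated logarithm. One can ask for such an envelope for any Markov process $(X_t)_{t\ge0}$ with lifetime $\zeta$ on a metric space $(V,d)$.

\begin{defi}
Let $\bar x\in V$. An increasing function $R:[0,\infty)\to[0,\infty)$ is an \emph{upper rate function} if there is a random time $T<\zeta$ such that, $\PP_{\bar x}$-almost surely, $d(\bar x,X_t)\le R(t)$ whenever $T\le t<\zeta$. The process is \emph{conservative} if $\zeta=\infty$ almost surely for every starting point.
\end{defi}

On a complete Riemannian manifold both notions are governed by the volume of the geodesic balls $B(r)$ around $\bar x$. Grigor'yan \cite{Gri86} proved that Brownian motion is conservative if $\int^\infty r\,dr/\log\operatorname{vol}B(r)=\infty$. Following work of Grigor'yan \cite{Gri99} and of Grigor'yan and Hsu \cite{GH}, Hsu and Qin \cite{HQ} showed under the same condition that, up to constants, the inverse of
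\[
R\longmapsto\int_6^R\frac{r\,dr}{\log\operatorname{vol}B(r)+\log\log r}
\]
is an upper rate function.

\subsection{Main result}
The counterpart for graphs is due to Huang and Shiozawa \cite{HS}, and the purpose of this article is to prove it in a simpler way.

A \emph{weighted graph} $(V,w,\mu)$ consists of a countably infinite set $V$, a measure $\mu:V\to(0,\infty)$ and a symmetric function $w:V\times V\to[0,\infty)$ vanishing on the diagonal. We write $x\sim y$ if $w(x,y)>0$, and always assume that the resulting graph is connected and locally finite. Let $(X_t)_{t\ge0}$ be the minimal Markov chain that jumps from $x$ to $y$ at rate $w(x,y)/\mu(x)$.

\begin{defi}
A symmetric function $\sigma$ on the edges with values in $(0,1]$ is \emph{adapted} if
\[
\sum_{y\sim x}w(x,y)\sigma(x,y)^2\le\mu(x)\qquad\text{for all }x\in V.
\]
The \emph{adapted path metric} $d_\sigma(x,y)$ is the infimum of $\sum_i\sigma(x_{i-1},x_i)$ over all paths $x=x_0\sim\dots\sim x_k=y$.
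\end{defi}

Fix $\bar x\in V$ and put
\[
B(r)=\{x\in V:d_\sigma(\bar x,x)\le r\},\qquad F(r)=\log\mu(B(r))+\log\log r\quad(r\ge4).
\]
The function $F$ is nondecreasing and tends to infinity.

\begin{thm}\label{thm-main}
Let $(V,w,\mu)$ be a weighted graph with an adapted path metric $d_\sigma$. Suppose that every ball $B(r)$ is a finite set and that
\begin{equation}\label{eq-volume}
\int^\infty\frac{r\,dr}{1\vee\log\mu(B(r))}=\infty.
\end{equation}
Take any $\hat R\ge4$ with $F(\hat R)\ge1$. Then
\begin{enumerate}
\item $(X_t)_{t\ge0}$ is conservative;
\item the function
\[
\psi(R)=\frac1{300}\int_{\hat R}^R\frac{r\,dr}{\log\mu(B(r))+\log\log r}
\]
maps $[\hat R,\infty)$ bijectively onto $[0,\infty)$, and $\psi^{-1}$ is an upper rate function for $(X_t)_{t\ge0}$ with respect to $d_\sigma$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 1.7]{HS} these conclusions, with some constant $c>0$ in place of $1/300$, are obtained from the hypotheses
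\[
\inf_{x\in V}\mu(x)>0,\qquad\int^\infty\frac{r\,dr}{\log\mu(B(r))}=\infty.
\]
The second forces balls to have finite measure, so by the first they are finite sets. The first also gives $\mu(V)=\infty$, so the truncation in \eqref{eq-volume} is inactive for large $r$. Thus Theorem \ref{thm-main} contains the theorem of Huang and Shiozawa.
\end{rem}

\subsection{Idea and approach}
The proofs on manifolds use a Gaussian bound for the probability of crossing an annulus quickly. On graphs there is no such bound. The simple random walk on $\ZZ$ with jump rate one is at the point $r\ge1$ at time one with probability at least $e^{-1}2^{-r}/r!$, which is far larger than $e^{-cr^2}$. The first escape rate estimate for graphs, by Huang \cite{Hu-escape}, covered volume growth that is at most exponential.

One way around this obstacle is to change the space. Folz \cite{Folz} proved the volume test for conservativeness by passing to a metric graph; see also \cite{Hu-note}. Huang and Shiozawa subdivide the edges more and more finely and estimate the heat equation on the new graph by an integral maximum principle. They then recover the original chain by a time change, which they control through a Schr\"odinger supersolution and a large deviation bound. Subdivision is also used by Huang, Keller and Schmidt \cite{HKS}, who extended the test for conservativeness to intrinsic pseudo metrics with finite balls. Recently Gu, Hao, Huang and Sun \cite{GHHS} and Ding, Huang, Liu and Zhou \cite{DHLZ} proved this test without changing the space, in a stronger form involving capacities. These last three papers concern conservativeness. We know of no proof of the rate function other than the one in \cite{HS}.

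We keep the graph and the chain, and measure a crossing by its squared jumps instead of its duration. For $g:V\to\RR$ and $t<\zeta$, define the \emph{quadratic variation} and the \emph{energy} by
\[
[g]_t=\sum_{0<s\le t}\big(g(X_s)-g(X_{s-})\big)^2,\qquad
\eee(g)=\frac12\sum_{x,y\in V}w(x,y)\big(g(x)-g(y)\big)^2.
\]
For the quadratic variation a bound of Gaussian strength does hold, on every weighted graph.

\begin{thm}\label{thm-key}
Let $g:V\to[0,\infty)$ be finitely supported, and let $\tau=\inf\{t\ge0:g(X_t)=0\}$. If $\alpha>0$ and $g(x)>0$, then
\[
\EE_x\big[\exp(-\alpha\tau-[g]_\tau)\big]\le\frac1{\sinh g(x)}\sqrt{\frac{\eee(g)}{\alpha\mu(x)}}.
\]
\end{thm}

The proof is one summation by parts. Applied to cut-off functions, the theorem shows that, almost surely for all large dyadic $R$, the chain either needs time $R^2$ to reach distance $R$, or spends quadratic variation at least of order $R^2/F(R)$ in the annulus between $R/2$ and $R$. These amounts add up over the annuli. On the other hand, the quadratic variation of the distance from $\bar x$ up to time $t$ is at most $2t$ plus a random constant. Comparing the two bounds gives Theorem \ref{thm-main}. The chain is never restarted on the boundary of a ball, so $\mu$ needs no lower bound.

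Several ingredients are borrowed. The dyadic Borel--Cantelli scheme comes from \cite{Gri99,GH,HQ}. Testing an equation against an exponentially growing weight is the method of Agmon \cite{Agmon}, and of Davies \cite{Davies} for graphs. That quadratic variation restores Gaussian tails in the presence of jumps is familiar from self-normalized martingale inequalities \cite{BT}, and Lemma \ref{lem-clock} uses a standard exponential supermartingale (cf.\ \cite{DN}). The closest earlier argument is that of \cite[Proposition 3.4 and Lemma 3.5]{DHLZ}. There, assuming explosion, the energy measure of a cut-off function is integrated against a resolvent, bounded from below, and summed over scales. That integral can be read as the mean of a quadratic variation. Theorem \ref{thm-key} controls the lower tail instead, which is what an almost sure rate requires.

Section \ref{sect-settings} fixes notation. The two estimates for the quadratic variation are proved in Section \ref{sect-qv}, and Theorem \ref{thm-main} in Section \ref{sect-proof}. Section \ref{sect-examples} contains two examples. The only outside facts we use are the construction and Markov property of the chain, the convergence of nonnegative supermartingales, and the Borel--Cantelli lemma.

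\section{Settings}\label{sect-settings}

\subsection{Analytic side}
Put $m(x)=\sum_y w(x,y)\in(0,\infty)$ and $\rho(x)=d_\sigma(\bar x,x)$. For $x\sim y$ we have $|\rho(x)-\rho(y)|\le\sigma(x,y)$. Hence
\begin{equation}\label{eq-rho}
|\rho(x)-\rho(y)|\le1\quad(x\sim y),\qquad
\sum_y w(x,y)\big(\rho(x)-\rho(y)\big)^2\le\mu(x).
\end{equation}
The following inequality takes the place of the chain rule.

\begin{lem}\label{lem-sinh}
For $a,b\ge0$,
\[
e^{-(a-b)^2}\big(\sinh^2a+\sinh^2b\big)\le2\sinh a\sinh b+(a-b)^2.
\]
\end{lem}

\begin{proof}
Let $s=a-b$. Since $\cosh(a+b)=2\sinh a\sinh b+\cosh s$,
\[
\sinh^2a+\sinh^2b=\cosh(a+b)\cosh s-1=2\sinh a\sinh b\,\cosh s+\sinh^2s.
\]
Now use $\cosh s\le e^{s^2/2}\le e^{s^2}$ and $\sinh^2s\le s^2\cosh^2s\le s^2e^{s^2}$.
\end{proof}

\subsection{Probabilistic side}
We recall the construction of the chain (see \cite[Section 2.6]{Norris}). The jump chain $(Y_k)_{k\ge0}$ has transition probabilities $w(x,y)/m(x)$. Given $(Y_k)$, the jump times $0=J_0<J_1<\cdots$ have independent exponential increments, and $J_{k+1}-J_k$ has rate $m(Y_k)/\mu(Y_k)$. Then $X_t=Y_k$ for $J_k\le t<J_{k+1}$, and $\zeta=\lim_kJ_k$. In particular, for $\alpha>0$ and $\varphi:V\to\RR$,
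\begin{equation}\label{eq-first-jump}
\EE_x\big[e^{-\alpha J_1}\varphi(Y_1)\big]=\frac{1}{m(x)+\alpha\mu(x)}\sum_yw(x,y)\varphi(y).
\end{equation}
The jump chain is irreducible and $V$ is infinite, so it leaves any finite set after finitely many steps. Thus the exit time of $(X_t)$ from a finite set is almost surely smaller than $\zeta$.

\section{Estimates for the quadratic variation}\label{sect-qv}

\subsection{Comparison with time}

\begin{lem}\label{lem-clock}
The random variable $Z=\sup_{0\le t<\zeta}\big([\rho]_t-2t\big)$ is finite $\PP_{\bar x}$-almost surely.
\end{lem}

\begin{proof}
Since $e^s\le1+2s$ for $0\le s\le1$, we obtain from \eqref{eq-rho} that
\[
\sum_yw(x,y)e^{(\rho(x)-\rho(y))^2}\le m(x)+2\mu(x).
\]
By \eqref{eq-first-jump} with $\alpha=2$ and the Markov property at the jump times, $M_k=\exp([\rho]_{J_k}-2J_k)$ is a nonnegative supermartingale. It converges, and so is bounded, almost surely. As $[\rho]_t-2t$ decreases between jumps, $Z=\log\sup_kM_k$.
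\end{proof}

\subsection{A Feynman--Kac type estimate}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Let $u(x)=\EE_x[\exp(-\alpha\tau-[g]_\tau)]$ for $x\in V$, so that $0\le u\le1$. If $g(x)>0$, the Markov property at $J_1$ and \eqref{eq-first-jump} give
\[
\big(m(x)+\alpha\mu(x)\big)u(x)=\sum_yw(x,y)e^{-(g(x)-g(y))^2}u(y).
\]
Multiply by $u(x)\sinh^2g(x)$. The resulting identity also holds where $g(x)=0$, so we may sum it over $V$; only finitely many terms are nonzero. Put $v=u\sinh g$. Using in turn the symmetry of $w$, Lemma \ref{lem-sinh} with $u\le1$, and $2v(x)v(y)\le v(x)^2+v(y)^2$, we get
\begin{align*}
&\sum_x\big(m(x)+\alpha\mu(x)\big)v(x)^2\\
&\qquad=\frac12\sum_{x,y}w(x,y)u(x)u(y)e^{-(g(x)-g(y))^2}\big(\sinh^2g(x)+\sinh^2g(y)\big)\\
&\qquad\le\sum_{x,y}w(x,y)v(x)v(y)+\eee(g)\\
&\qquad\le\sum_xm(x)v(x)^2+\eee(g).
\end{align*}
Therefore $\alpha\sum_x\mu(x)v(x)^2\le\eee(g)$, and keeping a single term of the sum proves the theorem.
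\end{proof}

\section{Proof of the main theorem}\label{sect-proof}

We now assume the hypotheses of Theorem \ref{thm-main}. First we check, as observed in \cite{HQ}, that the term $\log\log r$ does not affect divergence. If $1\vee\log\mu(B(r))\ge\log\log r$ for all large $r$, then $\psi(R)\to\infty$ by \eqref{eq-volume}. Otherwise $F(R)\le2\log\log R$ for arbitrarily large $R$, and for such $R\ge 2\hat R$,
\[
\int_{R/2}^R\frac{r\,dr}{F(r)}\ge\frac{3R^2}{16\log\log R}.
\]
In both cases $\psi$ is an increasing bijection from $[\hat R,\infty)$ onto $[0,\infty)$.

\subsection{Design of the cut-off functions}
Let $R_n=2^n$. For those $n$ with $R_n\ge\hat R$, set
\[
\rho_n=(R_n-\rho)_+\wedge R_{n-1},\qquad
\tau_n=\inf\{t\ge0:\rho(X_t)\ge R_n\},\qquad
c_n=\frac{R_n^2}{64F(R_n)}.
\]
Then $\rho_n$ is supported in the finite set $B(R_n)$, it equals $R_n/2$ at $\bar x$, and $\tau_n$ is the first time at which $\rho_n(X_t)=0$.

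The number $|\rho_n(x)-\rho_n(y)|$ is the length of the part of $[R_{n-1},R_n]$ lying between $\rho(x)$ and $\rho(y)$. Hence $\sum_n|\rho_n(x)-\rho_n(y)|\le|\rho(x)-\rho(y)|$, and so
\begin{equation}\label{eq-additive}
\sum_n[\rho_n]_t\le[\rho]_t\qquad(t<\zeta).
\end{equation}
Moreover, only edges with an endpoint in $B(R_n)$ contribute to $\eee(\rho_n)$. By \eqref{eq-rho},
\begin{equation}\label{eq-energy}
\eee(\rho_n)\le\sum_{x\in B(R_n)}\sum_yw(x,y)\big(\rho(x)-\rho(y)\big)^2\le\mu(B(R_n))\le e^{F(R_n)}.
\end{equation}

\subsection{Estimate for one annulus}

\begin{prop}\label{prop-annulus}
There is a constant $C$, depending only on $\mu(\bar x)$, such that
\[
\PP_{\bar x}\big(\tau_n\le R_n^2\text{ and }[\rho_n]_{\tau_n}\le c_n\big)\le Cn^{-2}.
\]
\end{prop}

\begin{proof}
Write $f=F(R_n)\ge1$ and $\lambda=8f/R_n$. Apply Theorem \ref{thm-key} to $g=\lambda\rho_n$ with $\alpha=R_n^{-2}$. We have $g(\bar x)=4f$, and $\eee(g)/\alpha\le64f^2e^f$ by \eqref{eq-energy}. On the event in question,
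\[
\alpha\tau_n+[g]_{\tau_n}\le1+\lambda^2c_n=1+f.
\]
By Markov's inequality its probability is at most
\[
e^{1+f}\,\frac{8fe^{f/2}}{\sqrt{\mu(\bar x)}\,\sinh4f}\le\frac{C_0}{\sqrt{\mu(\bar x)}}\,e^{-2f},
\]
with an absolute constant $C_0$. Finally, $e^f=\mu(B(R_n))\log R_n\ge\mu(\bar x)\,n\log2$.
\end{proof}

\subsection{Borel--Cantelli argument}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-annulus} and the Borel--Cantelli lemma, $\PP_{\bar x}$-almost surely there is an $N$ with $R_N\ge\hat R$ such that
\[
\tau_n>R_n^2\quad\text{or}\quad[\rho_n]_{\tau_n}>c_n\qquad\text{for each }n\ge N.
\]
Fix a path for which this holds, the variable $Z$ of Lemma \ref{lem-clock} is finite, and $\tau_n<\zeta$ for all $n$.

Let $t<\zeta$ and $I=\{n\ge N:R_n\le\rho(X_t)\}$. For $n\in I$ we have $\tau_n\le t$, so $R_n^2<t$ or $c_n<[\rho_n]_t$. Since $c_n\le R_n^2/64$, the numbers $c_n$ with $R_n^2<t$ add up to at most $\frac1{64}\cdot\frac43t\le t$. By \eqref{eq-additive} and the definition of $Z$,
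\[
\sum_{n\in I}c_n\le t+\sum_n[\rho_n]_t\le t+[\rho]_t\le3t+Z.
\]
Because $F$ is nondecreasing,
\[
\psi(R_{n+1})-\psi(R_n)\le\frac1{300}\cdot\frac{3R_n^2}{2F(R_n)}=\frac8{25}c_n.
\]
If $I$ is empty, then $\rho(X_t)<R_N$. Otherwise the intervals $[R_n,R_{n+1}]$, $n\in I$, cover $[R_N,\rho(X_t)]$. So with $Z'=\psi(R_N)+\frac8{25}Z$, which does not depend on $t$,
\begin{equation}\label{eq-final}
\psi\big(\rho(X_t)\vee\hat R\big)\le\frac{24}{25}\,t+Z'\qquad\text{for all }t<\zeta.
\end{equation}

Taking $t=\tau_n$ in \eqref{eq-final} gives $\psi(R_n)\le\zeta+Z'$. Letting $n\to\infty$, we find that $\zeta=\infty$, $\PP_{\bar x}$-almost surely. The jump chain from $\bar x$ visits any given vertex with positive probability, so by the Markov property $\zeta=\infty$ almost surely from every starting point. This proves (1).

For $t\ge T:=25Z'$ the right side of \eqref{eq-final} is at most $t$. Hence $d_\sigma(\bar x,X_t)\le\psi^{-1}(t)$ for all $t\ge T$, which proves (2).
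\end{proof}

\begin{rem}
The metric entered only through \eqref{eq-rho} and the finiteness of balls. Theorem \ref{thm-main} therefore holds for any metric $d$ with finite balls such that $d(x,y)\le1$ for $x\sim y$ and $\sum_yw(x,y)d(x,y)^2\le\mu(x)$ for all $x$.
\end{rem}

\section{Examples}\label{sect-examples}

Both examples are birth and death chains on $\{0,1,2,\dots\}$ with $\bar x=0$ and $\inf\mu=0$. We write $a\asymp b$ if $a/b$ stays between two positive constants for large values of the variable.

\begin{eg}[A decaying measure]
This is a variant of the birth and death example in \cite[Section 5]{HS}. For $0<\gamma<1$ and $0\le\beta\le1$, let
\[
\mu(n)=(n+1)^{-\gamma},\qquad w(n,n+1)=(n+1)^{2-\gamma}\big(\log(n+3)\big)^\beta.
\]
Since $\mu$ is decreasing, $\sigma(n,n+1)=\sqrt{\mu(n+1)/(2w(n,n+1))}$ is adapted. We have $d_\sigma(0,n)\asymp(\log n)^{1-\beta/2}$ and $\log\mu(\{0,\dots,n\})\asymp\log n$. Thus balls are finite and $\log\mu(B(r))\asymp r^{2/(2-\beta)}$. By Theorem \ref{thm-main} the chain is conservative. For a suitable $C$ it has the upper rate function $Ct^{(2-\beta)/(2-2\beta)}$ if $\beta<1$, and $e^{Ct}$ if $\beta=1$.
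\end{eg}

\begin{eg}[Finiteness of balls cannot be dropped]
Let $\mu(n)=2^{-n}$ and $w(n,n+1)=2^n$. Then $\sigma(n,n+1)=2^{-n-1}$ is adapted, and \eqref{eq-volume} holds because $\mu(V)=2$. However, $B(1)=V$ is infinite. Away from $0$ the jump chain steps to the right with probability $2/3$, so it visits each vertex at most three times on average. The mean holding time at $n$ is at most $4^{-n}$. Hence $\EE_0[\zeta]<\infty$, and the chain is not conservative.
\end{eg}

\end{document}
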